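\documentclass[leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\ord}{\mathrm{ord}}

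\title{A linear independence criterion for\\ $p$-adic multiple Hurwitz zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q$ be a power of a prime $p$ and let $a$ be prime to $p$. We prove that the $2^{w-1}$ $p$-adic multiple Hurwitz zeta values of weight at most $w$ at $a/q$ are linearly independent over $\Q$ whenever $\log q>(w+1+3\log 2)2^{w-1}$. We also give a measure whose exponent tends to the optimal one as $q\to\infty$. In particular, at these points the $p$-adic Hurwitz zeta values satisfy no polynomial relation of weight at most $w$. This extends to products and to arbitrary depth the linear results of Beukers, Bel and Kawashima--Po\"els. The proof rests on explicit Pad\'e approximants. By a second argument, we show that if the value of weight $s$ at $a/q$ is algebraic of degree $d$, then $\log q\le 160\,sd^2\log(22sd)$.
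\end{abstract}

\textit{Key words and phrases}: $p$-adic Hurwitz zeta function, multiple zeta values, linear independence, algebraic degree, Pad\'e approximation.

\medskip

\textit{MSC 2020}: 11J72 (primary), 11J61, 11M32 (secondary).

\section{Introduction}

For values of $G$-functions, Diophantine methods go well beyond linear independence. Carrying out a programme of Siegel~\cite{Si}, Galochkin~\cite{Ga} and Bombieri~\cite{Bo} treated algebraically independent $G$-functions that solve a suitable differential system. They showed that the values at $1/q$ satisfy no polynomial relation of a given degree once $q$ is large. For multiple polylogarithms there are results of this kind based on explicit Pad\'e approximants, due to Sorokin~\cite{So} and to Kawashima~\cite{Ka}.

The $p$-adic Hurwitz zeta function $\zeta_p(s,x)$ lies outside this theory, since the series in $1/x$ that defines it diverges over $\C$. After Calegari~\cite{Ca} had proved the irrationality of $\zeta_2(3)$ and $\zeta_3(3)$, Beukers~\cite{Be} used continued fractions to show that many values $\zeta_p(2,x)$ and $\zeta_p(3,x)$ are irrational. Bel~\cite{Bel} proved that, for a prime $q=p$ with $\log q\gg w^2$,
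\begin{equation}\label{eq:known}
1,\ \zeta_p(2,1/q),\ \dots,\ \zeta_p(w,1/q)\quad\text{are linearly independent over }\Q.
\end{equation}
Kawashima and Po\"els~\cite{KP1} obtained \eqref{eq:known} for every power $q$ of $p$ with $\log q\gg w\log w$. In~\cite{KP2} they lowered the threshold for the values of odd weight. For a fixed argument, Sprang~\cite{Sp} bounded from below the dimension of the space spanned by the values of growing weight.

\medskip

\noindent{\bf Motivation.} These theorems all concern linear forms in single zeta values. They do not exclude, for instance, that $\zeta_p(2,1/p)$ is a quadratic irrational for every large $p$. The natural setting for such questions is that of multiple zeta values, in which products become linear.

A tuple $\bs=(s_1,\dots,s_k)$ of positive integers has \emph{depth} $k$ and \emph{weight} $|\bs|=s_1+\dots+s_k$. It is \emph{admissible} if it is empty or if $s_k\ge2$. For admissible $\bs$, let $Z_\bs(z)\in\Q[[1/z]]$ be the expansion at infinity of the multiple Hurwitz zeta function
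\[
\sum_{0\le n_1<\dots<n_k}\frac1{(z+n_1)^{s_1}\cdots(z+n_k)^{s_k}},
\]
with $Z_\emptyset=1$ (see Definition~\ref{def:Z}). This series converges in $\Q_p$ at every $x$ with $|x|_p>1$, and we call its sum $Z_\bs(x)$ a \emph{$p$-adic multiple Hurwitz zeta value}. In depth one it equals $\zeta_p(s,x)$ up to a power of the Teichm\"uller character. For a power $q>2$ of $p$ we have
\[
Z_s(1/q)=q^{s-1}\zeta_p(s,1/q).
\]
The functions themselves are linearly independent~\cite{Bou}. The analogy with $G$-functions then leads to the following question.

\medskip

\noindent{\bf Problem.} Fix $w\ge2$. Are the numbers $Z_\bs(a/q)$ with $|\bs|\le w$ linearly independent over $\Q$ for every sufficiently large prime power $q$ and every $a$ prime to $q$?

\medskip

\noindent We show that they are, with an explicit bound for $q$.

\subsection{Main results}

Let $\cS_w$ be the set of admissible tuples of weight at most $w$, the empty one included. It has $2^{w-1}$ elements. Put
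\[
C(w)=(w+1+3\log2)\,2^{w-1}.
\]
In this subsection $p$ is a prime, $q$ is a power of $p$, and $x=a/q$ with $a\in\Z$ prime to $p$.

\begin{theorem}\label{thm:main}
Let $w\ge2$ and assume that $\log q>C(w)$. Then the $2^{w-1}$ numbers $Z_\bs(x)\in\Q_p$, $\bs\in\cS_w$, are linearly independent over $\Q$. More precisely, there is $c=c(w,x)>0$ such that
\[
\Big|\sum_{\bs\in\cS_w}c_\bs Z_\bs(x)\Big|_p\ge c\,H^{-\gamma},\qquad \gamma=\frac{2^{w-1}}{1-C(w)/\log q},
\]
for all integers $c_\bs$ with $H=\max|c_\bs|\ge1$.
\end{theorem}

By the box principle, no exponent smaller than $2^{w-1}$ is possible. The first values of the threshold, rounded up, are as follows.
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
w&3&4&5&6&7&8\\ \hline
\text{number of values}&4&8&16&32&64&128\\ \hline
\log q\ge&25&57&130&291&646&1419\\ \hline
\end{array}
\]

\begin{corollary}\label{cor:main}
Let $w\ge2$, let $K\subset\C_p$ be a number field of degree $d$, and assume that $\log q>C(dw)$. Then the numbers $Z_\bs(x)$, $\bs\in\cS_w$, are linearly independent over $K$. So are the monomials
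\[
Z_2(x)^{e_2}Z_3(x)^{e_3}\cdots Z_w(x)^{e_w}\qquad(2e_2+3e_3+\dots+we_w\le w).
\]
\end{corollary}

For a single value, the dependence on the degree can be made polynomial.

\begin{theorem}\label{thm:degree}
Let $s\ge2$. If $Z_s(x)$ is algebraic of degree $d$ over $\Q$, then
\[
\log q\le160\,s\,d^2\log(22sd).
\]
\end{theorem}

Thus, for large $q$, the number $\zeta_p(s,1/q)$ is either transcendental or of degree $\gg_s\sqrt{\log q/\log\log q}$.

\begin{remark}
For given $w$ and $d$, these statements leave out only finitely many pairs $(p,\,x\bmod\Z)$. The thresholds grow with $w$ and $d$, so we do not obtain the transcendence of any individual value. Arbitrary denominators are treated in Theorem~\ref{thm:general}.
\end{remark}

\noindent{\bf Strategy.} The proof of Theorem~\ref{thm:main} has four steps.
\begin{itemize}
\item A formal Mellin transform turns each $Z_\bs$ into a multiple polylogarithm divided by its variable (Sections~\ref{sec:transform} and~\ref{sec:Z}).
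\item Each operator in a chain of Rodrigues operators lowers the weight by one and doubles the degree. The chain produces Pad\'e approximants for all the $Z_\bs$ at once (Section~\ref{sec:pade}).
\item The same chain gives a sharp bound for orders of vanishing. This shows that the approximants are independent at every point (Section~\ref{sec:det}).
\item The approximants are built from integer-valued polynomials, which makes their sizes and denominators easy to control (Section~\ref{sec:estimates}).
\end{itemize}
Section~\ref{sec:proof} combines these steps. Section~\ref{sec:degree} proves Theorem~\ref{thm:degree} by means of an auxiliary function, in the manner of Siegel and Schneider.

\begin{remark}[\bf Comparison with earlier work]
We take from~\cite{KP1,KP2} the use of the umbral and Mellin transforms for $p$-adic Hurwitz zeta values. We also take from them the idea of proving that the determinant is non-zero by studying kernels. Iterated Rodrigues operators for multiple polylogarithms occur in~\cite{So,Ka}, and Lemma~\ref{lem:rodrigues} is a version of that idea. The link between the two settings is Lemma~\ref{lem:link}.

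For $M$ numbers, both Theorem~\ref{thm:main} and~\cite{KP1} require $\log q\gg M\log M$. Here $M=2^{w-1}$, so the thresholds of~\cite{KP1,KP2} remain much better for the linear statement \eqref{eq:known}.

Asai~\cite[Introduction]{As} reports two very recent announcements. One is the lower bound in Zagier's dimension conjecture for real multiple zeta values. The other, by Davidson, is the algebraic independence of the Kubota--Leopoldt zeta values at odd integers. As reported there, neither statement covers Hurwitz values with large denominator, and we use neither.
\end{remark}

\section{Notation}\label{sec:notation}

For a non-zero $f\in\Q((1/z))$, let $\ord_\infty f$ be the least $k$ such that $z^{-k}$ occurs in $f$. Let $\pi(f)\in z^{-1}\Q[[1/z]]$ be $f$ minus its polynomial part, and put $(\tau f)(z)=f(z+1)$. The order of a power series $g\in\Q[[v]]$ is $\ord_0g$, and its $k$-th coefficient is $[v^k]g$. The letters $p$ and $\ell$ denote primes, $v_\ell$ is the $\ell$-adic valuation, and $|p|_p=1/p$.

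\subsection{$p$-adic multiple Hurwitz zeta functions}

The operator $1-\tau$ maps $z^{-1}\Q[[1/z]]$ bijectively onto $z^{-2}\Q[[1/z]]$. The following definition therefore makes sense.

\begin{definition}\label{def:Z}
Set $Z_\emptyset=1$. For an admissible $\bs=(s_1,\dots,s_k)\ne\emptyset$, write $\bs'=(s_2,\dots,s_k)$. Then $Z_\bs$ is the unique element of $z^{-1}\Q[[1/z]]$ such that
\begin{equation}\label{eq:difference}
Z_\bs(z)-Z_\bs(z+1)=z^{-s_1}Z_{\bs'}(z+1).
\end{equation}
\end{definition}

In depth one, the Euler--Maclaurin formula gives
\begin{equation}\label{eq:EM}
(s-1)Z_s(z)=\sum_{k\ge0}\binom{1-s}{k}B_k\,z^{1-s-k},
\end{equation}
where the $B_k$ are the Bernoulli numbers. Hence $Z_s(x)=\omega(x)^{1-s}\zeta_p(s,x)$, with $\zeta_p(s,x)$ as in \cite[Definition~11.2.5]{Co}. Here $\omega$ is the Teichm\"uller character, extended by $\omega(p)=p$.

\begin{lemma}\label{lem:product}
For admissible $\bs$ and $\bt$, the product $Z_\bs Z_\bt$ is a finite sum of series $Z_{\mathbf u}$, with $\mathbf u$ admissible of weight $|\bs|+|\bt|$. The terms of greatest depth correspond to the shuffles of the tuples $\bs$ and $\bt$.
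\end{lemma}

\begin{proof}
This is the usual harmonic product. If $\bs$ and $\bt$ are non-empty, then \eqref{eq:difference} gives
\[
(1-\tau)(Z_\bs Z_\bt)=z^{-s_1}\tau(Z_{\bs'}Z_\bt)+z^{-t_1}\tau(Z_\bs Z_{\bt'})+z^{-s_1-t_1}\tau(Z_{\bs'}Z_{\bt'}).
\]
The claim follows by induction on the sum of the depths.
\end{proof}

\subsection{Integer-valued polynomials and Pad\'e approximants}

Put $(z)_k=z(z+1)\cdots(z+k-1)$ and $b_k(z)=(z)_k/k!=(-1)^k\binom{-z}{k}$. The $b_k$ form a $\Z$-basis of the ring $\cI$ of integer-valued polynomials. For $P=\sum p_kb_k$ we set $\|P\|=\sum|p_k|$.

Let $d_k=\mathrm{lcm}(1,\dots,k)$. Then $|d_k|_p\ge1/k$, and $d_k=e^{k+o(k)}$ by the prime number theorem. Moreover
\begin{equation}\label{eq:beta}
\frac{d_k}{j\binom kj}=d_k\int_0^1y^{j-1}(1-y)^{k-j}\,dy\in\Z\qquad(1\le j\le k).
\end{equation}
Let $x\in\Q$ have denominator $\den(x)$. For $p\mid\den(x)$ put $\nu_p(x)=|x|_p\,p^{1/(p-1)}$, and define
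\[
\mu(x)=\prod_{p\mid\den(x)}\nu_p(x),\qquad \mu_k(x)=\den(x)^k\prod_{p\mid\den(x)}p^{\lfloor k/(p-1)\rfloor}.
\]
Then $\mu_k(x)\le\mu(x)^k$, and $\mu_j(x)\mu_k(x)$ divides $\mu_{j+k}(x)$. We also have
\begin{equation}\label{eq:mu}
\mu_k(x)\,b_j(x+i)\in\Z\qquad(0\le j\le k,\ i\in\Z).
\end{equation}
At primes $p\nmid\den(x)$ this holds because $b_j(\Z_p)\subset\Z_p$. At the other primes it follows from $v_p(j!)\le j/(p-1)$.

Let $f_1,\dots,f_m\in z^{-1}\Q[[1/z]]$. A non-zero tuple of polynomials $(P,Q_1,\dots,Q_m)$ is a \emph{Pad\'e-type approximant of order $n$} of these series if $\ord_\infty(Pf_i-Q_i)>n$ for each $i$.

\section{Formal umbral and Mellin transforms}\label{sec:transform}

This section follows \cite[Sections~3 and~4]{KP1}, with different sign conventions. We include the short proofs.

\begin{definition}
The \emph{umbral transform} of $f=\sum_{k\ge0}f_kz^{-k-1}$ is the linear form $\varphi_f$ on $\Q[t]$ with $\varphi_f(t^k)=f_k$. The \emph{Mellin transform} of $f$ is
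\[
\widehat f(v)=\varphi_f\big((1-v)^{-t}\big)=\sum_{k\ge0}\varphi_f(b_k)\,v^k\in\Q[[v]].
\]
\end{definition}

We have $f(z)=\varphi_f\big(1/(z-t)\big)$. It follows that, for every polynomial $P$,
\begin{equation}\label{eq:polypart}
Pf-\pi(Pf)=\varphi_f\Big(\frac{P(z)-P(t)}{z-t}\Big)\qquad\text{and}\qquad\varphi_{\pi(Pf)}(A)=\varphi_f(AP)\quad(A\in\Q[t]).
\end{equation}

\begin{lemma}\label{lem:transform}
Put $\theta=(1-v)\,d/dv$. For every $f\in z^{-1}\Q[[1/z]]$,
\[
f=\sum_{k\ge0}\varphi_f(b_k)\frac{k!}{(z)_{k+1}},\qquad \widehat{\tau f}=(1-v)\widehat f,\qquad\widehat{\pi(zf)}=\theta\widehat f.
\]
Furthermore, for $k\ge0$,
\begin{equation}\label{eq:divided}
\frac{b_k(z)-b_k(t)}{z-t}=\sum_{j=0}^{k-1}\frac{b_j(t)\,b_{k-j-1}(z+j+1)}{(j+1)\binom k{j+1}}.
\end{equation}
\end{lemma}

\begin{proof}
Start from the telescoping sum
\[
\sum_{j=0}^{k-1}\frac{(t)_j}{(z)_{j+1}}=\frac1{z-t}\Big(1-\frac{(t)_k}{(z)_k}\Big).
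\]
Multiplying by $b_k(z)$ gives \eqref{eq:divided}. Letting $k\to\infty$ and applying $\varphi_f$ gives the expansion of $f$. The second identity follows from $\varphi_{\tau f}(A(t))=\varphi_f(A(t-1))$. The third follows from \eqref{eq:polypart} and $\theta(1-v)^{-t}=t(1-v)^{-t}$.
\end{proof}

\section{Laurent series $Z_\bs$ and multiple polylogarithms}\label{sec:Z}

For an admissible $\bs\neq\emptyset$, write $\varphi_\bs=\varphi_{Z_\bs}$ and $L_\bs=v\widehat Z_\bs$, and call $\lambda(\bs)=|\bs|-1$ the \emph{level} of $\bs$. Put $L_\emptyset=1$ and $\lambda(\emptyset)=0$. For $\bs\ne\emptyset$ define
\[
(\bs^*,\rho_\bs)=\begin{cases}
\big(\emptyset,\ 1/(1-v)\big)&\text{if }\bs=(2),\\
\big((s_1-1,s_2,\dots,s_k),\ 1/(1-v)\big)&\text{if }s_1\ge2\text{ and }\bs\ne(2),\\
\big(\bs',\ 1/v\big)&\text{if }s_1=1.
\end{cases}
\]
Then $\bs^*$ is admissible of level $\lambda(\bs)-1$, and the pair $(\bs^*,\rho_\bs)$ determines $\bs$. The next result identifies the $L_\bs$ with multiple polylogarithms.

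\begin{proposition}\label{prop:L}
Let $\bs\ne\emptyset$ be admissible. Then $L_\bs(0)=0$ and $L_\bs'=\rho_\bs L_{\bs^*}$. Moreover $0\le\varphi_\bs(b_k)\le1$ for all $k\ge0$, and
\begin{equation}\label{eq:integrality}
d_N^{\lambda(\bs)}\varphi_\bs(A)\in\Z\qquad(A\in\cI,\ \deg A<N).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transform} and \eqref{eq:difference}, $L_\bs$ is the Mellin transform of $z^{-s_1}\tau Z_{\bs'}$. Hence $\theta L_\bs$ is the Mellin transform of $z^{1-s_1}\tau Z_{\bs'}$. This is $L_{\bs^*}$ if $s_1\ge2$, and $(1-v)L_{\bs'}/v$ if $s_1=1$. The differential equation follows.

Put $a_{\bs,k}=[v^k]L_\bs$. For $k\ge1$, the number $ka_{\bs,k}$ equals either $a_{\bs^*,k}$ or $a_{\bs^*,0}+\dots+a_{\bs^*,k-1}$. Induction on the level gives $0\le a_{\bs,k}\le1$ and $d_k^{\lambda(\bs)}a_{\bs,k}\in\Z$. It remains to note that $\varphi_\bs(b_k)=a_{\bs,k+1}$.
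\end{proof}

In particular $|\varphi_\bs(t^k)|_p\le(k+1)^{\lambda(\bs)}$, so $Z_\bs(x)$ converges for $|x|_p>1$. Evaluation of such series commutes with products and with $\tau$. Thus \eqref{eq:difference} and Lemma~\ref{lem:product} also hold for the values.

The following fact is classical, see~\cite{MPH}.

\begin{lemma}\label{lem:independent}
The series $L_\bs$, for $\bs$ admissible, are linearly independent over $\Q(v)$.
\end{lemma}

\begin{proof}
Suppose that $\sum A_\bs L_\bs=0$ is a non-trivial relation. Choose it so that its highest level $j$ is minimal, and then so that it has as few terms of level $j$ as possible. We have $j\ge1$, and we may assume that one coefficient of level $j$ equals $1$. The derivative of the relation is
\[
\sum_\bt\Big(A_\bt'+\sum_{\bs^*=\bt}\rho_\bs A_\bs\Big)L_\bt=0.
\]
It has fewer terms of level $j$, so all its coefficients vanish. Hence the $A_\bs$ of level $j$ are constants. For $\bt$ of level $j-1$, the function $\sum_{\bs^*=\bt}\rho_\bs A_\bs=-A_\bt'$ has no residue at $0$ or at $1$. Since $(\bs^*,\rho_\bs)$ determines $\bs$, every $A_\bs$ of level $j$ is zero. This is a contradiction.
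\end{proof}

\section{Construction of Pad\'e approximants}\label{sec:pade}

Fix $w\ge2$ and put
\[
M=2^{w-1},\qquad m=M-1,\qquad\cS_w^+=\cS_w\setminus\{\emptyset\},\qquad u=v(1-v).
\]
For positive integers $N$ and $n$, define operators on $\Q[[v]]$ by
\[
\cR_N=\frac{u^N}{N!}\frac{d^N}{dv^N},\qquad\cD_n=\cR_{2^{w-2}n}\circ\dots\circ\cR_{2n}\circ\cR_n.
\]
We have
\begin{equation}\label{eq:monomial}
\cR_N(v^i)=\binom iNv^i(1-v)^N.
\end{equation}
So $\cD_n$ preserves $\Z[v]$ and never lowers $\ord_0$. Also
\begin{equation}\label{eq:order}
\ord_0\cD_n(g)=\ord_0g\qquad\text{whenever }\ord_0g\ge Mn.
\end{equation}

\begin{definition}\label{def:pade}
For $n\ge1$, $0\le h\le m$ and $\bs\in\cS_w^+$, set
\begin{gather*}
P_{n,h}=\sum_{k=0}^{mn+h}p_{n,h,k}\,b_k,\qquad\text{where }p_{n,h,k}=[v^{Mn+h}]\,\cD_n(v^{n+k}),\\
\fR_{n,h,\bs}=\pi(P_{n,h}Z_\bs),\qquad Q_{n,h,\bs}=P_{n,h}Z_\bs-\fR_{n,h,\bs}.
\end{gather*}
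\end{definition}

\begin{theorem}\label{thm:pade}
The polynomial $P_{n,h}$ lies in $\cI$ and has degree exactly $mn+h$. Together with the $Q_{n,h,\bs}$, it forms a Pad\'e-type approximant of order $n$ of the $m$ series $Z_\bs$, $\bs\in\cS_w^+$.
\end{theorem}

\subsection{Properties of the Rodrigues operators}

Let $\cV_{j,N}$ be the space of all sums $\sum_{\lambda(\bs)\le j}A_\bs L_\bs$ with $A_\bs\in\Q[v]$ of degree $<N$. Since $u\rho_\bs$ is $v$ or $1-v$, Proposition~\ref{prop:L} shows that
\begin{equation}\label{eq:uderiv}
uG'\in\cV_{j,N+1}\qquad(G\in\cV_{j,N}).
\end{equation}

\begin{lemma}\label{lem:rodrigues}
For $j\ge1$ we have $\cR_N(\cV_{j,N})\subset\cV_{j-1,2N}$. Consequently $\cD_n$ maps $\cV_{w-1,n}$ into the polynomials of degree $<Mn$.
\end{lemma}

\begin{proof}
Let $\lambda(\bs)\le j$ and put $G_k=u^kL_\bs^{(k)}$. Then $G_1\in\cV_{j-1,2}$ and $G_{k+1}=uG_k'-ku'G_k$. By \eqref{eq:uderiv}, $G_k\in\cV_{j-1,k+1}$ for all $k\ge1$. If $\deg A<N$, Leibniz's rule gives
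\[
u^N(AL_\bs)^{(N)}=\sum_{k=1}^N\binom Nku^{N-k}A^{(N-k)}G_k.
\]
The polynomial coefficients in the $k$-th term have degree at most $2(N-k)+(k-1)+k=2N-1$. This proves the inclusion. Applying it $w-1$ times gives $\cD_n(\cV_{w-1,n})\subset\cV_{0,Mn}$.
\end{proof}

Comparing with \eqref{eq:order}, we obtain a bound for orders of vanishing.

\begin{corollary}\label{cor:zero}
Every non-zero $G\in\cV_{w-1,n}$ satisfies $\ord_0G<Mn$.
\end{corollary}

\begin{lemma}\label{lem:link}
The $mn$ series $v^n\theta^k\widehat Z_\bs$, with $\bs\in\cS_w^+$ and $0\le k<n$, belong to $\cV_{w-1,n}$. They are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
Put $G_{\bs,k}=v^{k+1}\theta^k\widehat Z_\bs$. Then $G_{\bs,0}=L_\bs$ and
\[
G_{\bs,k+1}=uG_{\bs,k}'-(k+1)(1-v)G_{\bs,k}.
\]
By \eqref{eq:uderiv}, $G_{\bs,k}\in\cV_{\lambda(\bs),k+1}$. So $v^n\theta^k\widehat Z_\bs=v^{n-k-1}G_{\bs,k}$ lies in $\cV_{w-1,n}$.

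The recurrence also shows that $G_{\bs,k}$ is the sum of $A_kL_\bs$ and of terms of lower level, where $A_k$ is a polynomial with $A_k(0)=(-1)^kk!$. Take a non-trivial combination $\sum c_{\bs,k}v^{n-k-1}G_{\bs,k}$, and let $\bs$ have maximal level among the tuples that occur. The coefficient of $L_\bs$ is $\sum_kc_{\bs,k}v^{n-k-1}A_k$. Its non-zero terms have distinct orders at $0$, so it does not vanish. By Lemma~\ref{lem:independent}, the combination is non-zero.
\end{proof}

Now $\theta^k\widehat Z_\bs$ is the Mellin transform of $\pi(z^kZ_\bs)$, and $w$ and $n$ are arbitrary. We thus recover the formal version of the theorem of~\cite{Bou}.

\begin{corollary}\label{cor:functional}
The series $Z_\bs$, for $\bs$ admissible, are linearly independent over $\Q(z)$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:pade}}

The $p_{n,h,k}$ are integers, and $p_{n,h,mn+h}\ne0$ by \eqref{eq:order}. This proves the first assertion. Since $\cD_n$ does not lower $\ord_0$, every $f\in z^{-1}\Q[[1/z]]$ satisfies
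\[
\varphi_f(P_{n,h})=[v^{Mn+h}]\,\cD_n\big(v^n\widehat f\,\big).
\]
Take $f=\pi(z^kZ_\bs)$ with $0\le k<n$. By \eqref{eq:polypart} and Lemma~\ref{lem:transform},
\[
\varphi_\bs(t^kP_{n,h})=[v^{Mn+h}]\,\cD_n\big(v^n\theta^k\widehat Z_\bs\big).
\]
The right-hand side is zero by Lemmas~\ref{lem:link} and~\ref{lem:rodrigues}. The left-hand side is the coefficient of $z^{-k-1}$ in $\fR_{n,h,\bs}$. Hence $\ord_\infty\fR_{n,h,\bs}>n$. \qed

\section{Linear independence of the Pad\'e approximants}\label{sec:det}

Let $\cM_n(z)$ be the $M\times M$ matrix whose column of index $h\in\{0,\dots,m\}$ consists of $P_{n,h}$ followed by the $Q_{n,h,\bs}$, $\bs\in\cS_w^+$.

\begin{theorem}\label{thm:det}
For every $n\ge1$, the polynomial $\det\cM_n(z)$ is a non-zero constant.
\end{theorem}

We first determine a common kernel of the umbral transforms.

\begin{lemma}\label{lem:kernel}
Let $N\ge1$ and let $P\in\Q[t]$ have degree $<mN$. If $\varphi_\bs(t^kP)=0$ for all $\bs\in\cS_w^+$ and $0\le k<N$, then $P=0$.
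\end{lemma}

\begin{proof}
Let $g$ be a non-trivial linear combination of the $mN$ series $\theta^k\widehat Z_\bs$. By Lemma~\ref{lem:link}, $v^Ng$ is a non-zero element of $\cV_{w-1,N}$. Corollary~\ref{cor:zero} gives $\ord_0g<mN$. Hence the square matrix with entries
\[
[v^j]\,\theta^k\widehat Z_\bs=\varphi_\bs(t^kb_j)\qquad(\bs\in\cS_w^+,\ 0\le k<N;\ \ 0\le j<mN)
\]
is invertible. The coordinate vector of $P$ in the basis $(b_j)$ lies in its kernel.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:det}]
The reduction to a constant is standard, see~\cite{KP1,KP2}. Row operations replace each $Q_{n,h,\bs}$ by $\fR_{n,h,\bs}$ and change at most the sign of the determinant. By Theorem~\ref{thm:pade},
\[
\deg P_{n,h}=mn+h\qquad\text{and}\qquad\fR_{n,h,\bs}=\varphi_\bs(t^nP_{n,h})\,z^{-n-1}+O(z^{-n-2}).
\]
Let $c\neq0$ be the leading coefficient of $P_{n,m}$. Expansion along the first row gives
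\[
\det\cM_n(z)=\pm c\,\Omega+O(1/z),\qquad\Omega=\det\big(\varphi_\bs(t^nP_{n,h})\big)_{\bs\in\cS_w^+,\ 0\le h<m}.
\]
The left-hand side is a polynomial, so it equals $\pm c\,\Omega$.

Suppose that $\Omega=0$. Then some non-trivial combination $P$ of $P_{n,0},\dots,P_{n,m-1}$ satisfies $\varphi_\bs(t^kP)=0$ for all $\bs\in\cS_w^+$ and $0\le k\le n$. These polynomials have distinct degrees $<m(n+1)$, so $P\ne0$. This contradicts Lemma~\ref{lem:kernel} with $N=n+1$.
\end{proof}

\section{Estimates}\label{sec:estimates}

Fix $x\in\Q\setminus\Z$. We bound the sizes and the denominators of the approximants at $x$, and the $p$-adic sizes of the remainders.

\subsection{Preliminaries}

The two lemmas below will be used again in Section~\ref{sec:degree}.

\begin{lemma}\label{lem:values}
Let $N\ge1$, let $P\in\cI$ have degree at most $N$, and let $f\in z^{-1}\Q[[1/z]]$. Put $Q=Pf-\pi(Pf)$. Assume that $|\varphi_f(b_j)|\le B$ and $\delta\varphi_f(b_j)\in\Z$ for $0\le j<N$. Then, for $y\in x+\Z$ and every integer $c\ge|y|$,
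\begin{gather*}
\mu_N(x)P(y)\in\Z,\qquad\delta\,d_N\,\mu_N(x)\,Q(y)\in\Z,\\
|P(y)|\le\binom{N+c}N\|P\|,\qquad|Q(y)|\le BN\binom{N+c}N\|P\|.
\end{gather*}
\end{lemma}

\begin{proof}
Write $Q$ by means of \eqref{eq:polypart} and \eqref{eq:divided}. The integrality statements then follow from \eqref{eq:beta} and \eqref{eq:mu}. For $k\le N$ we have $|b_k(y)|\le b_k(c)\le\binom{N+c}N$. For $j<k$, since $j!\le(c)_{j+1}$,
\[
\frac{|b_{k-j-1}(y+j+1)|}{(j+1)\binom k{j+1}}\le\frac{j!\,(c+j+1)_{k-j-1}}{k!}\le b_k(c).
\]
The two upper bounds follow.
\end{proof}

\begin{lemma}\label{lem:padic}
Fix $w\ge2$, a prime $p$ and a constant $A>0$. Let $R=\sum_{\bs\in\cS_w^+}\pi(P_\bs Z_\bs)$, where each $P_\bs\in\cI$ has degree at most $An$. Assume that $\ord_\infty R>n$. Then all the coefficients of $R$ have $p$-adic absolute value $O\big(n^{w+1}p^{-n/(p-1)}\big)$. Consequently
\[
|R(y)|_p=O\big(n^{w+1}\nu_p(y)^{-n}\big)\qquad(y\in\Q,\ |y|_p>1).
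\]
The implied constants depend only on $w$, $p$ and $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transform} and \eqref{eq:polypart},
\[
R=\sum_{k\ge n}\frac{c_k\,k!}{(z)_{k+1}},\qquad c_k=\sum_\bs\varphi_\bs(b_kP_\bs).
\]
Since $b_kP_\bs\in\cI$, \eqref{eq:integrality} gives $|c_k|_p\le(k+An+1)^w$. Legendre's formula gives $|k!|_p\le pk\,p^{-k/(p-1)}$. Finally, $1/(z)_{k+1}$ belongs to $z^{-k-1}\Z[[1/z]]$. So the coefficients of $R$ are bounded by $\sup_{k\ge n}|c_kk!|_p$, which has the stated size.
\end{proof}

\subsection{Absolute values of the Pad\'e approximants}

\begin{proposition}\label{prop:size}
As $n\to\infty$, the numbers $|P_{n,h}(x)|$ and $|Q_{n,h,\bs}(x)|$ are at most
\[
\exp\big((1+3\log2)Mn+o(n)\big).
\]
\end{proposition}

\begin{proof}
Put $N=Mn+m$. Work modulo $v^{N+1}$, and take as norm the sum of the absolute values of the coefficients. By \eqref{eq:monomial}, the operator $\cR_J$ has norm at most $2^J\binom NJ\le(2eN/J)^J$. The factors of $\cD_n$ have $J=Mn/2^j$ with $1\le j<w$. Therefore
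\[
\log|p_{n,h,k}|\le Mn\sum_{j\ge1}\frac{1+(j+1)\log2}{2^j}+O(1)=(1+3\log2)Mn+O(1).
\]
Now apply Lemma~\ref{lem:values} with $y=x$. Proposition~\ref{prop:L} allows us to take $B=1$.
\end{proof}

\subsection{Denominators and $p$-adic absolute values of the remainders}

\begin{proposition}\label{prop:arith}
Put $D_n=d_{m(n+1)}^{\,w}\,\mu_{m(n+1)}(x)$. Then $D_nP_{n,h}(x)$ and $D_nQ_{n,h,\bs}(x)$ are integers. As $n\to\infty$, we have
\[
\log D_n\le m\big(w+\log\mu(x)\big)n+o(n)
\]
and, for each $p\mid\den(x)$,
\[
|D_n\fR_{n,h,\bs}(x)|_p\le\nu_p(x)^{-Mn}e^{o(n)}.
\]
\end{proposition}

\begin{proof}
For the integrality, use Lemma~\ref{lem:values} with $N=m(n+1)$ and $\delta=d_N^{w-1}$, as \eqref{eq:integrality} permits. The bound for $D_n$ follows from the prime number theorem. By definition, $|D_n|_p=O(\nu_p(x)^{-mn})$. By Theorem~\ref{thm:pade} and Lemma~\ref{lem:padic}, $|\fR_{n,h,\bs}(x)|_p\le\nu_p(x)^{-n}e^{o(n)}$. Multiplying these two bounds gives the last assertion.
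\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We prove a more general statement, in which $x$ has an arbitrary denominator and several primes may contribute.

\begin{theorem}\label{thm:general}
Let $w\ge2$ and $x\in\Q\setminus\Z$. Let $\cP$ be a non-empty set of primes dividing $\den(x)$. Put
\[
\alpha=m\log\mu(x)+C(w),\qquad\beta=M\sum_{p\in\cP}\log\nu_p(x),
\]
and assume that $\beta>\alpha$. Then there is $c>0$ such that
\[
\max_{p\in\cP}\Big|\sum_{\bs\in\cS_w}c_\bs Z_\bs(x)\Big|_p\ge c\,H^{-\beta/(\beta-\alpha)}
\]
for all integers $c_\bs$ with $H=\max|c_\bs|\ge1$. For each $p$, the series are summed in $\Q_p$.
\end{theorem}

\begin{remark}
If $\cP$ contains all the primes dividing $\den(x)$, then $\beta-\alpha=\log\mu(x)-C(w)$. So, when $\log\den(x)>C(w)$, no non-trivial relation of weight at most $w$ holds at all these primes at once.
\end{remark}

\begin{proof}
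For $p\in\cP$, put $\Lambda_p=\sum c_\bs Z_\bs(x)\in\Q_p$ and $\varepsilon_p=\nu_p(x)^{-M}e^{1/|\cP|}$. Then $\varepsilon_p<1$ and $\prod_{p\in\cP}\varepsilon_p=e^{1-\beta}$.

By Theorem~\ref{thm:det}, for each $n$ there is an $h$ such that the integer
\[
K_n=D_n\Big(c_\emptyset P_{n,h}(x)+\sum_{\bs\in\cS_w^+}c_\bs Q_{n,h,\bs}(x)\Big)
\]
is non-zero. For $p\in\cP$ we have in $\Q_p$
\begin{equation}\label{eq:Kn}
K_n=D_nP_{n,h}(x)\,\Lambda_p-\sum_{\bs\in\cS_w^+}c_\bs\,D_n\fR_{n,h,\bs}(x).
\end{equation}
Note that $(1+3\log2)M+mw=C(w)-w\le C(w)-2$. By Propositions~\ref{prop:size} and~\ref{prop:arith}, there is an $n_0$, independent of the $c_\bs$, such that for $n\ge n_0$
\[
|K_n|\le He^{(\alpha-1)n}\qquad\text{and}\qquad|D_n\fR_{n,h,\bs}(x)|_p\le\varepsilon_p^n\quad(p\in\cP).
\]
Let $n\ge n_0$ be minimal with $e^{(\beta-\alpha)n}>H$. Then
\[
\prod_{p\in\cP}|K_n|_p\ge\frac1{|K_n|}>e^{(1-\beta)n}=\prod_{p\in\cP}\varepsilon_p^n.
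\]
So $|K_n|_p>\varepsilon_p^n$ for some $p\in\cP$. Since $D_nP_{n,h}(x)$ is an integer, \eqref{eq:Kn} gives
\[
|\Lambda_p|_p\ge|K_n|_p>\varepsilon_p^n\ge e^{-\beta n}.
\]
The theorem follows, because $n\le n_0+1+(\log H)/(\beta-\alpha)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Take $\cP=\{p\}$. Then $\mu(x)=\nu_p(x)>q$, so $\beta>\alpha$ and
\[
\frac\beta{\beta-\alpha}=\frac{M}{1-C(w)/\log\mu(x)}\le\gamma.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:main}]
Let $G=\sum_{\bs\in\cS_w}c_\bs Z_\bs$, with $c_\bs\in K$ not all zero. The $Z_\bs$ have rational coefficients and are independent over $\Q$, so $G\ne0$. The product of the $d$ conjugates of $G$ is therefore non-zero. By Lemma~\ref{lem:product}, it is a $\Q$-linear combination of the $Z_\bs$ with $\bs\in\cS_{dw}$. By Theorem~\ref{thm:main} it does not vanish at $x$. Hence $G(x)\ne0$.

Next, by Lemma~\ref{lem:product}, the terms of greatest depth in $Z_{s_1}\cdots Z_{s_k}$ are indexed by the permutations of $(s_1,\dots,s_k)$. So distinct monomials in $Z_2,\dots,Z_w$ are linearly independent combinations of the $Z_\bs$. The second assertion thus follows from the first.
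\end{proof}

\section{A lower bound for the algebraic degree}\label{sec:degree}

We now prove Theorem~\ref{thm:degree}. Put $F=(s-1)Z_s$ and suppose that $\xi=F(x)$ is algebraic of degree $d$. Set
\[
D=8d,\qquad w=sD,\qquad\kappa=2\log(22sd),\qquad\nu=\nu_p(x)=\mu(x).
\]
Since $8e<22$, we have $\kappa>2\log w+2>7$. We work only with the powers $F,\dots,F^D$. By Lemma~\ref{lem:product}, $F^i$ is a $\Z$-linear combination of series $Z_\bs$ of weight $si$.

\subsection{Denominators of the powers of $F$}

For these powers, \eqref{eq:integrality} can be improved considerably.

\begin{lemma}\label{lem:powers}
For every large $N$ there is a positive integer $\delta_N\le e^{\kappa N}$ with the following property. For $1\le i\le D$ and $j+k<N$, the number $\delta_N\varphi_{F^i}(b_jb_k)$ is an integer of absolute value at most $e^{\kappa N}$.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime. By the von Staudt--Clausen theorem, $v_\ell(B_k)\ge-k/(\ell-1)$. In view of \eqref{eq:EM}, the coefficient of $z^{-r}$ in $F$ has valuation at least $-r/(\ell-1)$. The same then holds for $F^i$. Since $v_\ell(k!)\le k/(\ell-1)$, we get
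\[
v_\ell\big(\varphi_{F^i}(b_k)\big)\ge-\frac{2N}{\ell-1}\qquad(k<N).
\]
Combining this with \eqref{eq:integrality}, we see that
\[
\delta_N=\prod_{\ell\le N}\ell^{e_\ell},\qquad e_\ell=\min\Big\{w\Big\lfloor\frac{\log N}{\log\ell}\Big\rfloor,\ \Big\lfloor\frac{2N}{\ell-1}\Big\rfloor\Big\},
\]
clears the denominator of $\varphi_{F^i}(A)$ for every $A\in\cI$ of degree $<N$. Use the first bound for $e_\ell$ when $\ell\le2N/w$, and the second one otherwise. The prime number theorem gives
\[
\log\delta_N\le\big(2+2\log(w/2)+o(1)\big)N.
\]
By Proposition~\ref{prop:L}, the numbers $\varphi_{F^i}(b_r)$ are bounded in terms of $s$ and $D$. The classical identity
\[
\binom Xj\binom Xk=\sum_{r=\max(j,k)}^{j+k}\frac{r!}{(r-j)!\,(r-k)!\,(j+k-r)!}\binom Xr
\]
shows that $\|b_jb_k\|\le3^N$. Since $2+2\log(w/2)+\log3<\kappa$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:degree}}

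We must show that $\log q\le80sd^2\kappa$. Assume the contrary. Below, $n$ is a large integer, and the symbol $o(\cdot)$ refers to $n\to\infty$ with $s$ and $x$ fixed.

\medskip

\noindent{\bf The auxiliary series.} For $P_1,\dots,P_D\in\cI$ of degree $<n$, write
\[
S=\sum_{i=1}^D\pi(P_iF^i)=\sum_{i=0}^DP_iF^i=\sum_{k\ge0}\frac{c_k\,k!}{(z)_{k+1}},\qquad c_k=\sum_{i=1}^D\varphi_{F^i}(b_kP_i).
\]
Here $-P_0$ is the polynomial part of $\sum_{i\ge1}P_iF^i$.

The conditions $c_k=0$ for $k<4dn$ are $4dn$ linear equations in the $8dn$ coordinates of $P_1,\dots,P_D$. After multiplication by $\delta_{5dn}$, their coefficients are integers bounded by $e^{5d\kappa n}$. Siegel's lemma provides a non-zero solution with $\|P_i\|\le e^{5d\kappa n+o(n)}$ for $1\le i\le D$.

The powers $F^i$ are non-zero and have distinct weights, so $S\ne0$ by Corollary~\ref{cor:functional}. Let $T$ be the least index with $c_T\ne0$. Then
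\begin{equation}\label{eq:heights}
n\le\frac T{4d}\qquad\text{and}\qquad\|P_i\|\le e^{5\kappa T/4+o(T)}\quad(1\le i\le D).
\end{equation}
By Lemma~\ref{lem:powers}, $\delta_{T+n}c_T$ is a non-zero integer of absolute value at most $e^{5\kappa T/2+o(T)}$. Hence
\begin{equation}\label{eq:lower}
|c_T|_p\ge e^{-5\kappa T/2+o(T)}.
\end{equation}

\noindent{\bf Vanishing at the translates of $x$.} Put $N=\lfloor T/(4wd)\rfloor$. We claim that $S(x+j)=0$ for $0\le j<N$. By \eqref{eq:difference},
\[
F(x+j)=\xi-\eta_j,\qquad\eta_j=(s-1)\sum_{r=0}^{j-1}\frac1{(x+r)^s},
\]
and the rational numbers $\eta_j$ are bounded. Put $E=d_N\mu_N(x)b_N(x)$. This is a non-zero integer with $|E|\le\nu^Ne^{N+o(N)}$. For $0\le r<N$,
\[
\frac{b_N(x)}{x+r}=\frac{b_r(x)\,b_{N-r-1}(x+r+1)}{(r+1)\binom N{r+1}}.
\]
So $E/(x+r)\in\Z$ by \eqref{eq:beta} and \eqref{eq:mu}, and thus $E^s\eta_j\in\Z$. By Lemmas~\ref{lem:values} and~\ref{lem:powers}, the polynomial
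\[
U_j(X)=\delta_n\,d_n\,\mu_n(x)\,E^w\sum_{i=0}^DP_i(x+j)\,(X-\eta_j)^i
\]
has integer coefficients. Let $H(U_j)$ be the maximum of their absolute values. Lemma~\ref{lem:values} and \eqref{eq:heights} give $|P_i(x+j)|\le2^{n+N}e^{5\kappa T/4+o(T)}$ for $0\le i\le D$. Since $n$ and $wN$ are at most $T/(4d)$, and $\kappa>7$, we obtain for large $n$
\begin{align*}
\log H(U_j)&\le(n+wN)\log\nu+(\kappa+2)n+(w+1)N+\tfrac54\kappa T+o(T)\\
&\le\frac T{2d}\log\nu+2\kappa T.
\end{align*}

Suppose that $S(x+j)\ne0$, so that $U_j(\xi)\ne0$. Take the norm from $\Q(\xi)$ to $\Q$. This gives Liouville's inequality $|U_j(\xi)|_p\ge c'H(U_j)^{-d}$, where $c'>0$ depends only on $\xi$ and $D$. On the other hand, Lemma~\ref{lem:padic} with $T$ in place of $n$ gives
\[
|U_j(\xi)|_p\le|S(x+j)|_p\le\nu^{-T}e^{o(T)}.
\]
These bounds are uniform in $j$, and together they imply $\log\nu\le4d\kappa+o(1)$. For large $n$ this contradicts $\log\nu>\log q>80sd^2\kappa$. The claim is proved.

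\medskip

\noindent{\bf Conclusion.} Consider the power series $\Phi(y)=y^{-T-1}S(1/y)$. Its constant term is $c_TT!$. By Lemma~\ref{lem:padic}, its coefficients have $p$-adic absolute value at most $p^{-T/(p-1)}e^{o(T)}$. It vanishes at the $N$ distinct points $y_j=1/(x+j)$, and $|y_j|_p=1/q$.

If $\sum a_ky^k$ has bounded coefficients and vanishes at $y_j$, its quotient by $y-y_j$ has coefficients $\sum_{k>i}a_ky_j^{k-i-1}$. These satisfy the same bound. Dividing $\Phi$ by all the $y-y_j$ and evaluating at $0$, we find
\[
|c_TT!|_p\le q^{-N}p^{-T/(p-1)}e^{o(T)}.
\]
Since $|T!|_p\ge p^{-T/(p-1)}$, it follows that $|c_T|_p\le q^{-N}e^{o(T)}$. Compare this with \eqref{eq:lower}, and recall that $N=\lfloor T/(32sd^2)\rfloor$. Letting $n\to\infty$ gives $\log q\le80sd^2\kappa$, contrary to our assumption. \qed

\end{document}
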